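\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\numberwithin{equation}{section}

\begin{document}

\title[Global analytic approximation of convex functions]{Global analytic approximation of convex functions on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azagra proved that every convex function on an open convex subset of $\R^d$ is a uniform limit of real analytic convex functions. We characterize the Banach spaces $X$ on which this holds for all continuous convex functions: they are those on which every Lipschitz convex function is a uniform limit of pointwise maxima of countably many affine functions. This class lies strictly between the subspaces of $c_0$ and the separable isomorphically polyhedral spaces, and it has a sharp logarithmic threshold. The Orlicz space $h_M$ with $M(t)=\exp(-t^{-1/\beta})$ belongs to it if and only if $\beta\leq 1$, and no space whose Szlenk index grows at least like $\eps^{-1}|\log\eps|^{\beta}$ with $\beta>1$ does. The class contains no infinite-dimensional reflexive space, and an infinite-dimensional $C(K)$ space belongs to it if and only if it is isomorphic to $c_0$.
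\end{abstract}

\maketitle

\section{Introduction and main results}

The main theorem of \cite{A} says that a convex function on an open convex subset of $\R^d$, however fast it grows, can be approximated uniformly and from below by real analytic convex functions. The proof uses induction on $d$ and Whitney's approximation theorem. The statement, however, makes sense in every real Banach space, and our purpose is to find out where it is true.

\begin{definition}
A Banach space $X$ has property $(A)$ if for every open convex set $U\subseteq X$, every continuous convex function $f:U\to\R$ and every $\eps>0$ there is a real analytic convex function $g:U\to\R$ with $f-\eps\leq g\leq f$.
\end{definition}

Let us review the closest work in infinite dimensions. If convexity need not be preserved, analytic approximation is available on separable spaces with a separating polynomial, such as $\ell_2$; see \cite{Ku}, \cite{AFK} and the recent paper \cite{W}. If only $C^1$ smoothness is wanted, Azagra and Mudarra \cite{AM} obtained global convex approximations whenever $X$ has an equivalent norm whose dual norm is locally uniformly convex. They also reduced the $C^k$ problem to Lipschitz convex functions, and asked whether it has a positive solution on Hilbert space, or on spaces with a $C^k$ norm. Finally, Deville, Fonf and H\'ajek \cite{DFH1}, \cite{DFH2} approximated {\em bounded} convex bodies by analytic ones in $\ell_2$ and in all separable polyhedral spaces (spaces whose finite-dimensional subspaces have polytopes as unit balls). See \cite{HTa}, \cite{BS}, \cite{ST} for later results on the approximation of norms. As observed in \cite{A}, such theorems yield convex functions defined only on bounded sets, and so they do not decide property $(A)$.

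It turns out that $(A)$ is equivalent to a condition in which smoothness plays no part. Affine functions are always assumed to be continuous.

\begin{definition}
A continuous function $h:U\to\R$ is a {\em countable maximum} if there are affine functions $A_1,A_2,\dots$ on $X$ such that $h(x)=\max_n A_n(x)$ for every $x\in U$, the maximum being attained.
\end{definition}

Attainment is the whole point, since on a separable space every continuous convex function is a countable supremum of affine functions.

\begin{theorem}\label{characterization}
For every Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ has property $(A)$.
\item Every Lipschitz convex function on $X$ is a uniform limit of real analytic convex functions.
\item Every Lipschitz convex function on $X$ is a uniform limit of countable maxima.
\end{enumerate}
These conditions imply that $X^*$ is separable.
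\end{theorem}

\begin{corollary}\label{heredity}
Property $(A)$ passes to closed subspaces and to quotients. A space with property $(A)$ is isomorphic to a polyhedral space, and contains a copy of $c_0$ unless it is finite-dimensional. In particular, a reflexive space has $(A)$ if and only if it is finite-dimensional.
\end{corollary}

One might now guess that $(A)$ characterizes, up to isomorphism, either the separable polyhedral spaces or the subspaces of $c_0$. Both guesses are wrong. For $\beta\geq0$ put $w_n=(1+\log_2 n)^{-\beta}$ and $W_n=w_1+\dots+w_n$. Write $(x_n^{\downarrow})$ for the nonincreasing rearrangement of $(|x_n|)$, and let
$$
X_\beta=\{x\in c_0 : x_n^{\downarrow}/w_n\to0\},\qquad
\|x\|=\max_n\frac{x_1^{\downarrow}+\dots+x_n^{\downarrow}}{W_n}.
$$
Thus $X_0=c_0$. For $\beta>0$, $X_\beta$ is the usual predual of the Lorentz space $d(w,1)$. Up to an equivalent norm it is also the Orlicz space $h_M$ with $M(t)=\exp(-t^{-1/\beta})$ near $0$. All these spaces are isomorphically polyhedral \cite{Le}, so their bounded convex bodies can be approximated by analytic ones. For $\beta>0$ they do not embed in $c_0$, because the unit vector basis is weakly null and has no subsequence equivalent to the basis of $c_0$.

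\begin{theorem}\label{threshold}
The space $X_\beta$ has property $(A)$ if and only if $\beta\leq1$.
\end{theorem}

So Azagra's theorem holds in every subspace of every quotient of $X_1$. The exponent $1$ is critical among all Banach spaces, in the following sense. For a weak$^*$ compact set $K\subset X^*$, let $\iota_\eps K$ be the set of points of $K$ all of whose relative weak$^*$ neighbourhoods have diameter greater than $\eps$. The Szlenk index $\Sz(X,\eps)$ is the least integer $n$ with $\iota_\eps^nB_{X^*}=\emptyset$, or $\infty$ if there is none. We will see that
\begin{equation}\label{Sz of Xbeta}
\Sz(X_\beta,\eps)\geq c_\beta\,\eps^{-1}|\log\eps|^{\beta}\quad\text{for some $c_\beta>0$ and all small }\eps.
\end{equation}

\begin{theorem}\label{szlenk}
If $X$ has property $(A)$, then for every $\beta>1$
$$
\liminf_{\eps\to0}\frac{\eps\,\Sz(X,\eps)}{|\log\eps|^{\beta}}=0.
$$
\end{theorem}

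By Theorem \ref{threshold} and \eqref{Sz of Xbeta}, this is false for $\beta=1$.

\begin{corollary}\label{CK}
Let $K$ be an infinite compact Hausdorff space. Then $C(K)$ has property $(A)$ if and only if it is isomorphic to $c_0$.
\end{corollary}

The growth of the Szlenk index cannot by itself replace condition (3) of Theorem \ref{characterization}. Tsirelson's original space satisfies $\Sz(X,\eps)=O(1/\eps)$, as $c_0$ does \cite{KOS}, but it is reflexive. We do not know whether (3) can be expressed by the existence of a single equivalent norm of some special kind.

On the way to Theorem \ref{characterization} we obtain an obstruction for finite orders of smoothness too.

\begin{proposition}\label{Ck}
Let $X$ be separable and let $k\geq2$ be an integer. If every Lipschitz convex function on $X$ is a uniform limit of $C^k$ convex functions, then $\sup_{0<\eps<1}\eps^q\Sz(X,\eps)<\infty$ for every $q>k/(k-1)$.
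\end{proposition}

Hence the question of \cite{AM} has a negative answer on $C[0,\omega^\omega]$ for $k\geq2$, and on $\ell_2$ for $k\geq3$, although both spaces have equivalent analytic norms.

Section 2 shows that (3) implies $(A)$. Section 3 constructs convex functions which cannot be approximated, and Section 4 deduces Theorems \ref{characterization} and \ref{szlenk}. Section 5 proves Theorem \ref{threshold}, and Section 6 the corollaries.

\section{Countable maxima and real analytic approximation}

The first lemma adapts to functions the construction of analytic convex bodies from series of high powers of functionals in \cite{DFH2}.

\begin{lemma}\label{analytic}
Let $h$ be a countable maximum on an open convex set $U\subseteq X$, and let $\eps>0$. There is a real analytic convex function $g:U\to\R$ with $h<g\leq h+\eps$.
\end{lemma}
\begin{proof}
Let $h=\max_nA_n$ and $\lambda=(\log3)/\eps$. On the open convex set $\Omega=\{(x,t)\in U\times\R:t>h(x)\}$ define
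$$
\Phi(x,t)=2\sum_{n=1}^\infty e^{n\lambda(A_n(x)-t)}.
$$
Extend each $A_n$ to a complex affine function on the complexification of $X$. At a point $(x+iy,t+is)$ the $n$-th exponential has modulus at most $e^{-n\lambda(t-h(x))}$. Since $h$ is continuous, the series converges locally uniformly on the tube over $\Omega$, and its sum is holomorphic there. Thus $\Phi$ is real analytic on $\Omega$. It is also convex, and $\partial_t\Phi<0$.

Because $A_n(x)=h(x)$ for some $n$, we have $\lim_{t\searrow h(x)}\Phi(x,t)\geq2$. On the other hand $\Phi(x,h(x)+\eps)\leq2\sum3^{-n}=1$. So the equation $\Phi(x,t)=1$ has a unique solution $t=g(x)$, which lies in $(h(x),h(x)+\eps]$. By the analytic implicit function theorem $g$ is real analytic. Its epigraph is the convex set $\{(x,t)\in\Omega:\Phi(x,t)\leq1\}$.
\end{proof}

Next we remove the Lipschitz assumption, using the downward shifts of the gluing technique in \cite{A}, \cite{AM}.

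\begin{lemma}\label{gluing}
Assume that $X$ satisfies condition (3) of Theorem \ref{characterization}. For every continuous convex function $f$ on an open convex set $U\subseteq X$ and every $\eps>0$, there is a countable maximum $h$ on $U$ with $f-\eps\leq h\leq f$.
\end{lemma}
\begin{proof}
The function $f$ has a supporting affine function at each point of $U$. Let $L$ be the Lipschitz constant of one of them, and let $f_n$ be the supremum of all $(L+n)$-Lipschitz affine functions lying below $f$ on $U$. Then $f_n$ is a Lipschitz convex function on $X$, $f_n\leq f$ on $U$, and for each $x\in U$ we have $f_n(x)=f(x)$ for large $n$.

Put $\eps_n=\eps(1-1/n)$ and choose countable maxima $h_n$ with
$$
f_n-\eps_{n+1}\leq h_n\leq f_n-\eps_n.
$$
The convex function $h=\sup_nh_n$ satisfies $f-\eps\leq h\leq f$ on $U$, so it is locally bounded and hence continuous. If $f_n(x)=f(x)$ and $m>n$, then $h_m(x)\leq f(x)-\eps_{n+1}\leq h_n(x)$. The supremum is therefore attained.
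\end{proof}

The following lemma is the analogue for functions of H\'ajek's passage from $\sigma$-compact to countable boundaries \cite{H}.

\begin{lemma}\label{sigma compact}
Let $g:X\to\R$ be continuous and convex. Suppose that there are norm compact sets $C_1\subseteq C_2\subseteq\dots\subset X^*$ whose union meets the subdifferential $\partial g(x)$ for every $x$. Then $g$ is a uniform limit of countable maxima.
\end{lemma}
\begin{proof}
The affine minorants $\ell+c$ of $g$ with $\ell\in C_n$ and $|c|\leq n$ form a totally bounded set for the norm $\|\ell\|+|c|$. Let $F_n$ be a finite $n^{-2}$-net in this set. Given $\eps>0$, define
$$
h=\sup\{A+\eps/n : n\geq1,\ A\in F_n\}\leq g+\eps.
$$
Fix $x$. For all large $n$ some $A\in F_n$ satisfies $A(x)\geq g(x)-(1+\|x\|)n^{-2}$, and so $h(x)>g(x)$. The terms of index $n$ are at most $g(x)+\eps/n$ at $x$, hence the supremum is attained. Finally, $h$ is convex and locally bounded, thus continuous.
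\end{proof}

\begin{remark}\label{finite dim}
{\em If $X=\R^d$, Lemma \ref{sigma compact} applies to every convex function. The three lemmas therefore give a short proof of the main theorem of \cite{A}.}
\end{remark}

\section{Convex functions which cannot be approximated}

A {\em word} is a finite, possibly empty, sequence of pairs $(j,n)$ of positive integers. We call $j$ the {\em level} of the letter $(j,n)$. The level $j(a)$ of a nonempty word $a$ is that of its last letter. We write $ab$ for concatenation, and $a\preceq b$ if $a$ is an initial segment of $b$.

For $i\geq1$ let $\cW_i$ be the set of words having, for each $j$, at most $2^{j-i}$ letters of level $j$. In particular they have no letters of level less than $i$. These sets obey the recursion familiar from Zimin words:
\begin{equation}\label{zimin}
\cW_{i+1}\subset\cW_i,\qquad c\,(i,n)\,c'\in\cW_i\quad\text{for all }c,c'\in\cW_{i+1},\ n\geq1.
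\end{equation}
Let $\cT=\cW_1\setminus\{\emptyset\}$.

\begin{definition}
Let $\delta_j>0$ with $\delta_j\to0$. A {\em $(\delta_j)$-system} in $X$ is a family $(v_a,\ell_a)_{a\in\cT}$ in $X\times X^*$ such that:
\begin{enumerate}
\item[(S1)] $\sup_a\|\ell_a\|<\infty$, and $\ell_a(v_b)$ is $1$ if $b\preceq a$ and $0$ otherwise;
\item[(S2)] $\|2^{-j(a)}v_a\|\leq\delta_{j(a)}$;
\item[(S3)] $\sum_i2^{-j(a_i)}v_{a_i}$ converges whenever $a_1\preceq a_2\preceq\cdots$ have strictly increasing levels.
\end{enumerate}
\end{definition}

\begin{proposition}\label{obstruction}
Given a $(\delta_j)$-system, consider the Lipschitz convex function $f=\max\{0,\sup_a\ell_a\}$. Let $g:X\to\R$ be convex and differentiable, with $|g-f|\leq1/4$. Then there is a point $x\in X$ such that:
\begin{enumerate}
\item $Dg(V)$ is not relatively norm compact for any neighbourhood $V$ of $x$;
\item if $k\geq2$ and $2^j\delta_j^k\to0$, then $g$ is not of class $C^k$ near $x$.
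\end{enumerate}
\end{proposition}
\begin{proof}
For $y,z\in X$ and $s>0$ we have
$$
g(y)+sDg(y)(z)\leq g(y+sz)\leq f(y)+sf(z)+1/4.
$$
Letting $s\to\infty$, we see that $Dg$ takes its values in the closed set $K=\{\zeta\in X^*:\zeta\leq f\}$. By (S1), $f(-v_b)=0$ for all $b$, and $f(v_{b_1}+\dots+v_{b_N})\leq1$ if the $b_n$ are pairwise incomparable. So for such $b_n$,
\begin{equation}\label{mass}
\zeta(v_{b_n})\geq0\quad\text{and}\quad\sum_n\zeta(v_{b_n})\leq1\qquad(\zeta\in K).
\end{equation}
If $a\preceq b$, then $f(v_b-v_a)=0$, so $g$ is nonincreasing in the direction $v_b-v_a$. Thus
\begin{equation}\label{monotone}
g(y+rv_b)\leq g(y+rv_a)\qquad(a\preceq b,\ r\geq0,\ y\in X).
\end{equation}

\begin{claim}
There are a convergent sequence $(x_i)$ in $X$ and words $a_i$ such that $a_i\cW_i\subseteq\cW_1$ and
\begin{equation}\label{invariant}
g(x_i+2^{1-i}v_{a_ic})\geq g(x_i)+2^{-i}\quad\text{for every nonempty }c\in\cW_i.
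\end{equation}
\end{claim}
\noindent Take $x_1=0$ and $a_1=\emptyset$. This works because $g(v_c)\geq3/4$ and $g(0)\leq1/4$. Suppose that $x_i,a_i$ have been found. If the same pair satisfies \eqref{invariant} with $i+1$ in place of $i$, we put $x_{i+1}=x_i$ and $a_{i+1}=a_i$. Otherwise there is a nonempty $c\in\cW_{i+1}$ with
$$
g(x_i+2^{-i}v_{a_ic})<g(x_i)+2^{-i-1},
$$
and we put
$$
a_{i+1}=a_i\,c\,(i,1),\qquad x_{i+1}=x_i+2^{-i}v_{a_{i+1}}.
$$
By \eqref{monotone}, $g(x_{i+1})<g(x_i)+2^{-i-1}$. Let $c'\in\cW_{i+1}$ and $b=a_{i+1}c'$. By \eqref{zimin}, $b\in a_i\cW_i\subseteq\cW_1$. Using \eqref{monotone} and then \eqref{invariant}, we get
$$
g(x_{i+1}+2^{-i}v_b)\geq g(x_i+2^{1-i}v_b)\geq g(x_i)+2^{-i}>g(x_{i+1})+2^{-i-1}.
$$
This completes the induction. Whenever $x_{i+1}\neq x_i$ the word $a_{i+1}$ has level $i$, so $(x_i)$ converges by (S3). The claim is proved.

\medskip

Let $x=\lim x_i$, $v_{i,n}=v_{a_i(i,n)}$ and $y_{i,n}=x_i+2^{1-i}v_{i,n}$. By (S2), $\|v_{i,n}\|\leq2^i\delta_i$ and $\|y_{i,n}-x_i\|\leq2\delta_i$. Convexity and \eqref{invariant} give the first of the following relations, and \eqref{mass} gives the second:
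\begin{equation}\label{jump}
Dg(y_{i,n})(v_{i,n})\geq\tfrac12,\qquad\lim_{n\to\infty}\zeta(v_{i,n})=0\quad(\zeta\in K).
\end{equation}

To prove (1), fix $i$ so large that $y_{i,n}\in V$ for all $n$. Since $(v_{i,n})_n$ is bounded, \eqref{jump} shows that no subsequence of $(Dg(y_{i,n}))_n$ converges in norm.

To prove (2), suppose that $g$ is $C^k$ near $x$, so that $\|D^kg\|\leq M$ on a ball centred at $x$. For each $i$ choose $v=v_{i,n}$ with $Dg(x_i)(v)\leq1/4$, and set
$$
\psi_i(s)=Dg(x_i+s2^{1-i}v)(v),\qquad s\in\R.
$$
Then $0\leq\psi_i\leq1$, $\psi_i(0)\leq1/4$ and $\psi_i(1)\geq1/2$. On any bounded interval we have, for large $i$,
$$
|\psi_i^{(k-1)}|\leq M(2\delta_i)^{k-1}2^i\delta_i\longrightarrow0.
$$
So if $\pi_i$ is the Taylor polynomial of order $k-2$ of $\psi_i$ at $0$, then $\psi_i-\pi_i\to0$ uniformly on bounded intervals. The $\pi_i$ are thus uniformly bounded on $[0,1]$, and a subsequence converges to a polynomial $\pi$. We have $0\leq\pi\leq1$ on $\R$ and $\pi(0)<\pi(1)$, which is impossible.
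\end{proof}

We now obtain such families from lower bounds for the Szlenk index. Fix an enumeration of $\cT$ in which each word comes after its proper initial segments.

\begin{lemma}\label{construction}
Let $X$ be separable, and let $\eps_j,d_j>0$ satisfy $\Sz(X,\eps_j)>2^j$ for all $j$ and $\sum_jd_j<\infty$. Then there is a family $(v_a,\ell_a)_{a\in\cT}$ satisfying (S1) and (S2) with
$$
\delta_j=\frac{5}{2^jd_j\eps_j}.
$$
The $v_a$ are chosen in the order of the enumeration, and each of them can be taken in a closed subspace of finite codimension prescribed in terms of the earlier ones.
\end{lemma}
\begin{proof}
Write $K_{j,m}=\iota_{\eps_j}^{2^j-m}B_{X^*}$, and fix a point $\xi^j\in K_{j,0}$ for each $j$. For a word $a$ of level $j$ with exactly $m$ letters of level $j$, we will choose $\xi_a\in K_{j,m}$. Let $\xi_a^-=\xi_{a'}$, where $a'$ is the longest proper initial segment of $a$ of level $j$, and let $\xi_a^-=\xi^j$ if there is no such segment. Thus $\xi_a^-\in K_{j,m-1}=\iota_{\eps_j}K_{j,m}$. Together with $\xi_a$ we choose $\phi_a\in X^*$ and $v_a\in X$ so that the system $(v_a,\phi_a)$ is biorthogonal and
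\begin{equation}\label{choice}
\|\phi_a-d_j(\xi_a-\xi_a^-)\|\leq2^{-j}d_j,\qquad\|v_a\|\leq\frac5{d_j\eps_j}.
\end{equation}

Suppose this has been done for the words $b$ enumerated before $a$. Let $G\subset X^*$ be the finite-dimensional space spanned by these $\phi_b$ and by the annihilator of the prescribed subspace. There is a weak$^*$ null sequence $(\eta_n)$ with $\xi_a^-+\eta_n\in K_{j,m}$ and $\|\eta_n\|>\eps_j/2$. The functionals $\eta_n'=\eta_n-\sum_b\eta_n(v_b)\phi_b$ vanish at the earlier $v_b$, and $\|\eta_n'-\eta_n\|\to0$.

We have $\liminf_n\dist(\eta_n',G)\geq\eps_j/4$. Otherwise, as $G$ is finite-dimensional, there would be $\zeta\in G$ and $r<\eps_j/4$ with $\|\eta_n'-\zeta\|\leq r$ for infinitely many $n$. Weak$^*$ lower semicontinuity of the norm would give $\|\zeta\|\leq r$, and then $\|\eta_n'\|\leq2r<\eps_j/2$ for these $n$, a contradiction.

Choose $n$ with $\|\eta_n'-\eta_n\|\leq2^{-j}$ and $\dist(\eta_n',G)>\eps_j/5$. Put $\xi_a=\xi_a^-+\eta_n$ and $\phi_a=d_j\eta_n'$. The norm of $\phi_a$ on $G_\perp=\bigcap_{\zeta\in G}\ker\zeta$ is $\dist(\phi_a,G)>d_j\eps_j/5$. So there is $v_a\in G_\perp$ with $\phi_a(v_a)=1$ which satisfies \eqref{choice}.

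Finally let $\ell_a=\sum_{\emptyset\neq b\preceq a}\phi_b$. This sum has fewer than $2^j$ terms of level $j$, and the corresponding differences $\xi_b-\xi_b^-$ telescope. By \eqref{choice} these terms add up to a functional of norm at most $3d_j$. Hence $\|\ell_a\|\leq3\sum_jd_j$, and (S1) and (S2) follow.
\end{proof}

\section{Proofs of Proposition \ref{Ck} and of Theorems \ref{characterization} and \ref{szlenk}}

We use two known facts about a separable Banach space $X$. The first is Lancien's inequality \cite[Lemma 2.1]{GKL}:
\begin{equation}\label{submult}
\Sz(X,\eps\eta)\leq\Sz(X,\eps)\Sz(X,\eta)\qquad(0<\eps,\eta\leq1).
\end{equation}
The second is the renorming theorem of Godefroy, Kalton and Lancien \cite[Theorem 4.8 and Proposition 2.8]{GKL}. If $\sup_{0<\eps<1}\eps^q\Sz(X,\eps)<\infty$ for every $q>1$, then $X^*$ is separable, and for each $p\in(1,\infty)$ there is an equivalent norm $|\cdot|$ on $X$ which is asymptotically uniformly smooth of power type $p$. This means that, for some constant $C$,
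\begin{equation}\label{AUS}
\limsup_n|x+y_n|^p\leq|x|^p+C\sup_n\|y_n\|^p
\end{equation}
for every $x\in X$ and every weakly null sequence $(y_n)$.

\medskip
\begin{center}
{\bf Proof of Proposition \ref{Ck}.}
\end{center}

Let $q>k/(k-1)$, and suppose that $\Sz(X,\eps)>\eps^{-q}$ for all $\eps\in(0,1)$. Apply Lemma \ref{construction} with $\eps_j=2^{-j/q}$ and $d_j=j^{-2}$. The numbers $\delta_j=5j^22^{-j(1-1/q)}$ are summable, so (S3) holds. Since $k(1-1/q)>1$, we also have $2^j\delta_j^k\to0$. Proposition \ref{obstruction}(2) now contradicts the hypothesis. Therefore $\Sz(X,\eps_0)\leq\eps_0^{-q}$ for some $\eps_0\in(0,1)$. By \eqref{submult} and monotonicity, $\Sz(X,\eps)\leq(\eps_0\eps)^{-q}$ for all $\eps\in(0,1)$. \qed

\medskip

The next lemma combines Proposition \ref{Ck} with classical arguments on the weak continuity of polynomials, which go back to Pe{\l}czy\'nski \cite{P} and to Aron, Herv\'es and Valdivia \cite{AHV}. For norms, the link between analyticity, weakly sequentially continuous polynomials and polyhedrality is due to H\'ajek and Troyanski \cite{HTr}.

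\begin{lemma}\label{compact}
Let $X$ be a Banach space, not necessarily separable, satisfying condition (2) of Theorem \ref{characterization}. If $g:X\to\R$ is real analytic, then every point has a neighbourhood $V$ such that $Dg(V)$ is relatively norm compact.
\end{lemma}
\begin{proof}
An $L$-Lipschitz convex function $f$ on a closed subspace $Y$ has the Lipschitz convex extension $x\mapsto\inf_{y\in Y}\{f(y)+L\|x-y\|\}$. So condition (2) passes to closed subspaces. By Proposition \ref{Ck}, applied for all $k$, every separable closed subspace of $X$ has a separable dual and admits norms as in \eqref{AUS} for every $p$. In particular, bounded sequences in $X$ have weakly Cauchy subsequences.

\begin{claim}\label{multilinear}
Let $B$ be a bounded $m$-linear form on $X$. If $(x_n^1),\dots,(x_n^m)$ are weakly Cauchy and at least one is weakly null, then $B(x_n^1,\dots,x_n^m)\to0$.
\end{claim}
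\noindent We use induction on $m$, the case $m=1$ being trivial. For fixed $m\geq2$ we use induction on the number of sequences which are not weakly null. If the assertion fails, we may assume that $B(x_n^1,\dots,x_n^m)\geq c>0$ for all $n$.

Suppose first that all the sequences are weakly null. Selecting indices one at a time by means of \eqref{AUS} with $p=2m$, we may assume that $\|\sum_{n\leq N}\pm x_n^r\|\leq C'N^{1/(2m)}$ for all $N$, all $r\leq m$ and all signs. Let $\sigma_n^r$, for $r<m$ and $n\leq N$, be independent symmetric random signs, and put $\sigma_n^m=\sigma_n^1\cdots\sigma_n^{m-1}$. Then
$$
cN\leq\sum_{n\leq N}B(x_n^1,\dots,x_n^m)
=\mathbb{E}\,B\Big(\sum_{n\leq N}\sigma_n^1x_n^1,\dots,\sum_{n\leq N}\sigma_n^mx_n^m\Big)=O(N^{1/2}),
$$
which is absurd.

Otherwise, say that $(x_n^1)$ is weakly null and $(x_n^m)$ is not. By the case $m-1$ there are $k_1<k_2<\cdots$ with $|B(x_{k_n}^1,\dots,x_{k_n}^{m-1},x_n^m)|\leq c/2$. Then $B(x_{k_n}^1,\dots,x_{k_n}^{m-1},x_{k_n}^m-x_n^m)\geq c/2$. The last argument is now weakly null, so this contradicts the second induction hypothesis. The claim is proved.

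\medskip

It follows that for a bounded $(m+1)$-linear form $B$ the set of functionals $B(x,\dots,x,\cdot)$, $\|x\|\leq1$, is relatively compact. If not, there are $c>0$ and a weakly Cauchy sequence $(x_n)$ such that the functionals $\zeta_n=B(x_n,\dots,x_n,\cdot)$ are at mutual distances greater than $c$. Take $y_n\in B_X$ with $(\zeta_{2n}-\zeta_{2n+1})(y_n)>c$. The left side is a sum of $m$ values of $B$, each having $x_{2n}-x_{2n+1}$ as one argument and $x_{2n}$, $x_{2n+1}$ or $y_n$ as the others. Along a subsequence on which $(y_n)$ is weakly Cauchy, this contradicts Claim \ref{multilinear}.

Thus the derivative of every continuous polynomial maps bounded sets to relatively compact sets. On a small ball around any point, $Dg$ is the uniform limit of the derivatives of the Taylor polynomials of $g$. The image of that ball is therefore totally bounded.
\end{proof}

\medskip
\begin{center}
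{\bf Proof of Theorem \ref{characterization}.}
\end{center}

The implication $(1)\Rightarrow(2)$ is trivial, and $(3)\Rightarrow(1)$ follows from Lemmas \ref{gluing} and \ref{analytic} after subtracting a constant.

Assume (2). We first show that $X^*$ is separable. Take a real analytic $g$ with $|g-\|\cdot\||\leq1$. By Lemma \ref{compact}, $Dg$ maps a neighbourhood of $0$ into a separable closed subspace $Z\subseteq X^*$. The composition of $Dg$ with the quotient map onto $X^*/Z$ is analytic and vanishes near $0$, so $Dg(X)\subseteq Z$. If $\ell\in B_{X^*}$, then $g-\ell$ is bounded below, and Ekeland's variational principle gives $\inf_x\|Dg(x)-\ell\|=0$. Hence $Z=X^*$.

In particular $X$ is separable. By Lemma \ref{compact} and the Lindel\"of property, the derivative of any real analytic convex function on $X$ takes its values in a countable union of compact sets. Lemma \ref{sigma compact} shows that such a function is a uniform limit of countable maxima. Together with (2), this gives (3). \qed

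\medskip
\begin{center}
{\bf Proof of Theorem \ref{szlenk}.}
\end{center}

By Theorem \ref{characterization}, $X^*$ is separable. Suppose that $\beta>1$, $c>0$, $0<\eps_0<1$, and $\Sz(X,\eps)\geq c\,\eps^{-1}|\log\eps|^\beta$ for $\eps\leq\eps_0$. Put $\eps_j=c'j^\beta2^{-j}$. If $c'>0$ is small enough, then for all $j\geq1$ we have $\eps_j\leq\eps_02^{-j/2}$, hence $|\log\eps_j|\geq j/3$, and
$$
\Sz(X,\eps_j)\geq(c/c')\,3^{-\beta}\,2^j>2^j.
$$
Let $\theta=(\beta-1)/2$ and $d_j=j^{-1-\theta}$. Lemma \ref{construction} applies, with $\delta_j=(5/c')j^{-\theta}$. These numbers need not be summable, so (S3) has to be arranged.

Choose $p>1$ with $\sum\delta_j^p<\infty$. By Proposition \ref{Ck} there is a norm $|\cdot|$ as in \eqref{AUS}. For each $x\in X$ and $\delta>0$ there is then a closed subspace $Y$ of finite codimension such that
$$
|x+y|^p\leq|x|^p+(C+1)\delta^p\qquad(y\in Y,\ \|y\|\leq\delta).
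$$
Indeed, otherwise we could choose a counterexample $y_n$ annihilated by the first $n$ terms of a dense sequence in $X^*$, and $(y_n)$ would violate \eqref{AUS}.

When $v_a$ is chosen, we require it to lie in such a subspace for $\delta=\delta_{j(a)}$ and for each of the finitely many vectors $x=\sum_{b\in S}2^{-j(b)}v_b$, where $S$ is a set of earlier words. If $a_1\preceq a_2\preceq\cdots$ have strictly increasing levels, induction on $n$ gives
$$
\Big|\sum_{i=m}^n2^{-j(a_i)}v_{a_i}\Big|^p\leq(C+1)\sum_{j\geq m}\delta_j^p .
$$
So (S3) holds. By Proposition \ref{obstruction}(1) and Lemma \ref{compact}, the associated function $f$ is not within $1/4$ of any real analytic convex function. This contradicts $(A)$. \qed

\section{The spaces $X_\beta$. Proof of Theorem \ref{threshold}}

We begin with a sufficient condition for $(A)$. Let $X$ have a normalized $1$-unconditional basis $(e_n)$. For $\ell\in X^*$ write $\ell_n=\ell(e_n)$. Both on $X$ and on $X^*$, let $P_n$ be the projection onto the first $n$ coordinates, and let $Q_n=I-P_n$.

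\begin{proposition}\label{criterion}
Let $X$ be as above. Suppose that there are functions $\gamma_1\leq\gamma_2\leq\cdots$ from $B_{X^*}$ to a bounded interval $[0,M]$, with pointwise limit $\gamma$, such that $\gamma_n(\ell)$ depends only on $\ell_1,\dots,\ell_n$ and, for every $\ell\in B_{X^*}$,
\begin{equation}\label{tails}
\|Q_n\ell\|\leq\gamma(\ell)-\gamma_n(\ell)\quad\text{for infinitely many }n.
\end{equation}
Then $X$ has property $(A)$.
\end{proposition}
\begin{proof}
We verify condition (3) of Theorem \ref{characterization}. Let $f:X\to\R$ be convex and, without loss of generality, $1$-Lipschitz. Let $\eps>0$.

Give $B_{X^*}$ the weak$^*$ topology, and let $D$ be the compact set of those $\sigma\in B_{X^*}$ with $\sigma_n\in2^{-n}\mathbb{Z}$ for all $n$. Each coordinate takes finitely many values on $D$. So each $\gamma_n$ is continuous on $D$, and $\gamma$ is lower semicontinuous there. Let $Z$ be the set of triples $z=(\ell,c,\sigma)\in B_{X^*}\times\R\times D$ such that
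$$
A_z:=\ell+c\leq f\quad\text{and}\quad|\ell_n-\sigma_n|\leq2^{-n}\ \text{ for all }n.
$$
Rounding coordinates towards zero shows that every affine minorant of $f$ is of the form $A_z$. Since $c\leq f(0)$ on $Z$, the sets $\{z\in Z:c\geq-R\}$ are compact and metrizable. Hence the maximum
$$
H(x)=\max_{z\in Z}\{A_z(x)-\eps\gamma(\sigma)\}
$$
is attained for each $x$, and $f-M\eps\leq H\leq f$.

For each $n$, divide $\{z\in Z:|c|\leq n\}$ into finitely many cells so that any two triples in one cell satisfy
$$
P_n\sigma=P_n\sigma',\qquad|c-c'|+\|P_n(\ell-\ell')\|\leq2^{-n}.
$$
In each cell select a triple for which $\|Q_n\ell\|$ is within $2^{-n}$ of its infimum on the cell. Let $F_n$ be the finite set of selected triples. With the convention $\max\emptyset=-\infty$, put
$$
h_n=\max_{z\in F_n}\{A_z-\eps\gamma_n(\sigma)\}+\frac\eps n,\qquad h=\sup_nh_n\leq f+\eps.
$$

\begin{claim}
For every $x\in X$ we have $\limsup_nh_n(x)\leq H(x)<h(x)$.
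\end{claim}
\noindent For the first inequality, assume that the upper limit is not $-\infty$ and pass to a subsequence which realizes it. Let $z^n=(\ell^n,c^n,\sigma^n)\in F_n$ give the maximum in $h_n(x)$. The $c^n$ are bounded, so we may assume that $z^n\to z=(\ell,c,\sigma)\in Z$. For each $m$,
$$
\liminf_n\gamma_n(\sigma^n)\geq\lim_n\gamma_m(\sigma^n)=\gamma_m(\sigma).
$$
The upper limit is therefore at most $A_z(x)-\eps\gamma(\sigma)\leq H(x)$.

For the second inequality, let $z=(\ell,c,\sigma)$ give the maximum in $H(x)$. For $n\geq|c|$ let $z'=(\ell',c',\sigma')\in F_n$ be the selected triple in the cell of $z$. Then $\gamma_n(\sigma')=\gamma_n(\sigma)$, and
$$
\|Q_n(\ell-\ell')\|\leq2\|Q_n\ell\|+2^{-n}\leq2\|Q_n\sigma\|+3\cdot2^{-n}.
$$
Thus $|A_z(x)-A_{z'}(x)|\leq2\|Q_n\sigma\|\,\|Q_nx\|+2^{-n}(1+4\|x\|)$, and so
\begin{align*}
h_n(x)-H(x)\geq{}&\Big[\eps\big(\gamma(\sigma)-\gamma_n(\sigma)\big)-2\|Q_n\sigma\|\,\|Q_nx\|\Big]\\
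&+\Big[\frac\eps n-2^{-n}(1+4\|x\|)\Big].
\end{align*}
The second bracket is positive for all large $n$. Since $\|Q_nx\|\to0$, \eqref{tails} shows that the first is nonnegative for infinitely many $n$. This proves the claim.

\medskip

By the claim, the supremum defining $h$ is attained everywhere, and $f-M\eps\leq h\leq f+\eps$. Being convex and locally bounded, $h$ is continuous. So it is a countable maximum.
\end{proof}

For $c_0$ one can take $\gamma_n(\ell)=|\ell_1|+\dots+|\ell_n|$. To go beyond $c_0$ we exploit the fact that \eqref{tails} is needed only along a subsequence. We will integrate a density which has bounded mass, depends only on the coordinates already seen, and is large near the end point at infinitely many scales. It is given by a Neumann series, in the spirit of Khas'minskii's lemma and of the John--Nirenberg inequality.

\begin{lemma}\label{volterra}
To every sequence of measurable functions $\kappa_i:\R\to[0,1]$ with $\sum_{i\geq1}\kappa_i\leq1$ one can assign a nonnegative $\rho\in L_1(\R)$ so that:
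\begin{enumerate}
\item $\rho\geq1$ on $[-1,3]$ and $\int\rho\leq8$.
\item For each $t$, the restriction of $\rho$ to $(-\infty,t)$ depends only on the restrictions of the $\kappa_i$ to $(-\infty,t)$.
\item For each $\tau\in[0,3]$, if we put
$$
I_i=[\tau-2^{-i},\tau],\qquad r_i=2^i\int_{I_i}\kappa_i,\qquad\alpha_i=\operatorname*{ess\,inf}_{I_i}\rho,
$$
then $\sum_ir_i/\alpha_i\leq6$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fubini's theorem, the formula
$$
V\varphi(t)=\frac12\sum_{i\geq1}2^i\int_{t-2^{-i}}^t\kappa_i\varphi
$$
defines a positive operator on $L_1(\R)$ of norm at most $1/2$. Let $\chi$ be the indicator function of $[-1,3]$, and let $\rho=\sum_{m\geq0}V^m\chi$. Then (1) and (2) hold, and $\rho=\chi+V\rho$.

In (3) we have $0\leq r_i\leq1$ and $1\leq\alpha_1\leq\alpha_2\leq\dots<\infty$. If $t\in I_i$ and $j<i$, then $[t-2^{-j},t]$ contains $I_j\setminus I_i$, so
$$
2^j\int_{t-2^{-j}}^t\kappa_j\rho\geq\alpha_j(r_j-2^{j-i}).
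$$
We sum over $j<i$ and use $\sum_{j<i}\alpha_j2^{j-i}\leq\alpha_i$. This gives $\alpha_i\geq1+\frac12\sum_{j<i}\alpha_jr_j-\frac12\alpha_i$, that is,
$$
3\alpha_i\geq b_i:=2+\sum_{j<i}\alpha_jr_j.
$$
Hence $b_{i+1}=b_i+\alpha_ir_i\geq b_i(1+r_i/3)$, and
$$
\frac1{b_i}-\frac1{b_{i+1}}\geq\frac{r_i}{(3+r_i)b_i}\geq\frac{r_i}{12\alpha_i}.
$$
As $b_1=2$, summation gives (3).
\end{proof}

\medskip
\begin{center}
{\bf Proof of Theorem \ref{threshold}.}
\end{center}

We have $nw_n\leq W_n\leq C_\beta nw_n$. The unit vectors form a normalized $1$-unconditional basis of $X_\beta$, and $X_\beta^*$ is the space $d(w,1)$, with norm $\|\ell\|=\sum_nw_n\ell_n^{\downarrow}$; see \cite{G}.

\medskip
\noindent{\em The case $\beta>1$.} Let $\eps W_n<1$. For $|S|\leq n$ the functional $W_n^{-1}\sum_{i\in S}e_i^*$ lies in the dual ball. Since $(e_i^*)$ is normalized and weak$^*$ null, downward induction on $|S|$ shows that this functional belongs to $\iota_\eps^{n-|S|}B_{X_\beta^*}$. Thus $\Sz(X_\beta,\eps)>n$ whenever $C_\beta\eps nw_n<1$. This proves \eqref{Sz of Xbeta} for every $\beta\geq0$. For $\beta>1$, Theorem \ref{szlenk} shows that $X_\beta$ fails $(A)$.

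\medskip
\noindent{\em The case $0\leq\beta\leq1$.} We construct the functions required in Proposition \ref{criterion}. Put $u(s)=(1+s^+)^{-\beta}$, where $s^+=\max\{s,0\}$. Let $N(t)=t\,u(\log_2(1/t))$ for $t>0$, and $N(0)=0$.

\begin{claim}\label{modular}
Every $\ell\in X_\beta^*$ satisfies $\|\ell\|\leq2+2\sum_nN(|\ell_n|)$. If $\|\ell\|\leq1$, then $\sum_nN(|\ell_n|)\leq3$.
\end{claim}
\noindent Let $t_n=\ell_n^{\downarrow}$. The indices with $t_n\leq n^{-2}$ contribute at most $2$ to $\sum w_nt_n$. For the others $\log_2(1/t_n)\leq2\log_2n$, so $w_nt_n\leq2N(t_n)$. This is the first assertion.

If $\|\ell\|\leq1$, then $t_nW_n\leq1$. Also $W_n\geq1$ and $W_n\geq n/(1+\log_2n)\geq\sqrt n/2$. So, when $t_n\neq0$, the number $s=\log_2(1/t_n)$ satisfies $s\geq0$ and $1+\log_2n\leq3(1+s)$. Hence $N(t_n)\leq3w_nt_n$, which proves the claim.

\medskip

For $s\geq0$ and $i\geq1$ define
$$
K_i(s)=\begin{cases}\dfrac{1+s}{1+(s-i)^+}&\text{if }s/2<i\leq s+\log_2(1+s),\\[2mm]0&\text{otherwise.}\end{cases}
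$$
Since $\beta\leq1$, the quotient $u(s-i)/u(s)$ is at most $(1+s)/(1+(s-i)^+)$, which is at most $2$ when $i\leq s/2$. Also, $2^{-s}u(s)\leq2^{-i}$ implies $i\leq s+\log_2(1+s)$. Therefore
\begin{equation}\label{kernel}
u(s-i)\leq(2+K_i(s))\,u(s)\quad\text{whenever }2^{-s}u(s)\leq2^{-i}.
\end{equation}
Comparison with the harmonic series gives $\sum_iK_i(s)\leq C(1+s)\log(2+s)$ with an absolute constant $C$. When $K_i(s)\neq0$ we have $s<2i$, so $(1+s)\log(2+s)\leq6i\log(i+1)$. Thus the numbers $p_i=(6Ci\log(i+1))^{-1}$ satisfy
\begin{equation}\label{weights}
\sum_ip_iK_i(s)\leq1\quad\text{for all }s\geq0,\qquad\sum_ip_i=\infty.
\end{equation}

Now fix $\ell\in B_{X_\beta^*}$. Put $m_n=N(|\ell_n|)$, $\tau_0=0$, $\tau_n=m_1+\dots+m_n$ and $\tau=\lim\tau_n$. By Claim \ref{modular}, $\tau\leq3$. If $\ell_n\neq0$, write $|\ell_n|=2^{-s_n}$, so that $s_n\geq0$ and $m_n=2^{-s_n}u(s_n)$. Define
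$$
\kappa_i=p_iK_i(s_n)\ \text{ on }[\tau_{n-1},\tau_n),\qquad\kappa_i=0\ \text{ outside }[0,\tau).
$$
By \eqref{weights}, Lemma \ref{volterra} provides a function $\rho$. We set
$$
\gamma_n(\ell)=8\int_{-1}^{\tau_{n-1}}\rho.
$$
These numbers are nondecreasing in $n$, lie in $[0,64]$, and tend to $\gamma(\ell)=8\int_{-1}^\tau\rho$. By Lemma \ref{volterra}(2), $\gamma_n(\ell)$ depends only on $\ell_1,\dots,\ell_{n-1}$.

It remains to check \eqref{tails}. This is trivial if $\ell$ has finite support, so assume that $\tau_n<\tau$ for all $n$. Let $I_i,r_i,\alpha_i$ be as in Lemma \ref{volterra}(3). For large $i$ let $n=n(i)\geq1$ be determined by
$$
\tau_{n-1}<\tau-2^{-i}\leq\tau_n.
$$
Then $n(i)\to\infty$ and $\sum_{j>n}m_j\leq2^{-i}$. We apply Claim \ref{modular} to $2^iQ_n\ell$ and then use \eqref{kernel}. Summing over nonzero coordinates, we obtain
\begin{align*}
\|Q_n\ell\|&\leq2\cdot2^{-i}+2\sum_{j>n}2^{-s_j}u(s_j-i)\\
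&\leq2\cdot2^{-i}+2\sum_{j>n}m_j\big(2+K_i(s_j)\big)\leq2^{-i}\Big(6+\frac{2r_i}{p_i}\Big).
\end{align*}
Since $\sum r_i/\alpha_i<\infty$ and $\sum p_i=\infty$, there are infinitely many $i$ with $r_i/p_i\leq\alpha_i$. For these $i$, as $\alpha_i\geq1$ and $I_i\subseteq[\tau_{n-1},\tau]$,
$$
\|Q_n\ell\|\leq8\cdot2^{-i}\alpha_i\leq8\int_{I_i}\rho\leq\gamma(\ell)-\gamma_n(\ell).
$$
This is \eqref{tails}, and Proposition \ref{criterion} completes the proof. \qed

\section{Proofs of Corollaries \ref{heredity} and \ref{CK}}

\begin{center}
{\em Proof of Corollary \ref{heredity}.}
\end{center}

Let $X$ have $(A)$. We saw in the proof of Lemma \ref{compact} that condition (2) of Theorem \ref{characterization} passes to closed subspaces. Let $\pi:X\to X/Y$ be a quotient map, and let $f$ be Lipschitz and convex on $X/Y$. Choose a countable maximum $\max_nA_n$ within $\eps$ of $f\circ\pi$. Each $A_n$ is bounded above on $Y$, so it factors through $\pi$. The resulting affine functions on $X/Y$ define a countable maximum within $\eps$ of $f$. Thus $X/Y$ satisfies (3).

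Next take a countable maximum $h=\max_n(\ell_n+c_n)$ within $1/2$ of the norm of $X$. Then $c_n\leq1/2$, and
$$
\{x:h(x)\leq1,\ h(-x)\leq1\}=\{x:|\ell_n(x)|\leq1-c_n\text{ for all }n\}
$$
is the unit ball of an equivalent norm. At a point $x$ of its boundary we have $h(x)=1$ or $h(-x)=1$, so one of the countably many functionals $\pm\ell_n/(1-c_n)$ takes the value $1$. By Fonf's theorems (see \cite[Section 6]{FLP}), a space whose norm is attained in this way on a countable subset of the dual ball is isomorphically polyhedral, and contains $c_0$ if it is infinite-dimensional. The assertion on reflexive spaces follows from this and Remark \ref{finite dim}. \qed

\medskip
\begin{center}
{\em Proof of Corollary \ref{CK}.}
\end{center}

Property $(A)$ is an isomorphic invariant, and $c_0=X_0$ has it. Conversely, let $C(K)$ have $(A)$. Its dual is separable and the Dirac measures are at mutual distance $2$, so $K$ is countable. If $t$ lies in the $n$-th derived set $K^{(n)}$, then by induction the Dirac measure at $t$ lies in $\iota_1^nB_{C(K)^*}$. Theorem \ref{szlenk} implies $\Sz(C(K),1)<\infty$, so $K^{(n)}=\emptyset$ for some finite $n$. For an infinite countable compact space with this property, $C(K)$ is isomorphic to $c_0$ by \cite{BP}. \qed

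\end{document}
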